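\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\del}{\partial}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Holographic Interface-Particle Potential\\[2mm] at Finite Flux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the potential between a test particle and the D3-D5 interface of planar $\Ncal=4$ super Yang-Mills theory, across which the rank of the gauge group jumps by $k$. Gauge theory and string theory have so far been matched for this potential only as $k\to\infty$. We remove this restriction for a nearly supersymmetric particle. Let $\chi$ be the angle that breaks supersymmetry. When the 't~Hooft coupling $\lambda$ is large with $k$ and $\lambda\chi$ fixed, the string reduces to a supersymmetric quantum mechanics in a monopole field, whose ground state gives the potential to all orders in $\lambda\chi$. The first two terms equal the tree-level and one-loop gauge theory results for every $k\ge1$. We find the next two terms in closed form, and at large $k$ we recover the classical string together with its first quantum correction.
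\end{abstract}

\tableofcontents

\section{Introduction and summary}

The D3-D5 interface joins two $\Ncal=4$ super Yang-Mills theories with gauge groups SU$(N)$ and SU$(N-k)$. Its gravity dual is a probe D5-brane with $k$ units of flux \cite{KR}. A heavy particle at distance $z$ from it has a potential energy $V\propto1/z$. The coefficient depends on $\lambda$, on $k$, and on an angle $\chi$ in the scalar coupling of the particle. The system is supersymmetric at $\chi=0$.

Nagasaki, Tanida and Yamaguchi \cite{NTY} obtained $V=-(k-1)\sin\chi/2z$ at tree level. From a classical string they obtained a series in $\lambda/k^2$ that starts with $-k\sin\chi/2z$. De Leeuw, Ipsen, Kristjansen and Wilhelm \cite{dLIKW} computed the one-loop term and matched it to the second term of this series at large $k$. Other contours and interfaces were treated in \cite{ACG,PTV,BIKV,Chandra}. Localization reaches finite $k$ for protected one-point functions \cite{KW}, but to our knowledge the string calculation of the potential has not been taken beyond the classical approximation. At finite $k$ that approximation disagrees with the gauge theory already in the first term.

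In this paper we quantize the string in the limit
\begin{equation}
 \lambda\to\infty,\qquad \chi\to0,\qquad k\ \text{ and }\ \xi:=\frac{\lambda\chi}{8\pi}\ \text{ fixed},
 \label{limit}
\end{equation}
taken after $N\to\infty$. The oscillators decouple, while the zero modes have fluctuations of order one. We find
\begin{equation}
 V=-\frac{\chi}{z}f_k(\xi),\qquad
 -\xi f_k(\xi)=\inf{\rm spec}\,\bigl(D_+r^3D_--\xi m_4\bigr).
 \label{main}
\end{equation}
Here $m=(m_4,m_5,m_6)\in\mathbb R^3$, $r=|m|$, and $D_\pm=\sigma\cdot\Pi\pm i(1-k/2r)$ are Dirac operators in the field of a monopole of charge $k$. For small $\xi$,
\begin{equation}
 f_k=\frac{k-1}{2}+\frac{\xi}{2k}-\frac{\xi^2}{k^2(k+1)}
 +\frac{\xi^3}{2k^3}\left[\frac{8}{(k+1)(k+2)}+\frac{1}{(k-1)(k-2)}\right]+o(\xi^3).
 \label{series}
\end{equation}
The expansion holds through order $\xi$ for $k=1$, through order $\xi^2$ for $k=2$, and as written for $k\ge3$. Since $\xi$ can be small at large $\lambda$, it can be compared with perturbation theory. \emph{The first two terms coincide with the tree-level and one-loop gauge theory results for every $k\ge1$.} The others are predictions.

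The idea of integrating exactly over weakly lifted string zero modes is due to Drukker \cite{Drukker}, who applied it to a nearly BPS circular loop. There it gives an ordinary integral, while here it gives a quantum mechanics. At $\chi=0$ this quantum mechanics belongs to a known class \cite{dCR,Smilga,Denef}. Its ground states are those found by Denef \cite{Denef} for D-brane bound states, and they are the spinors of the Nahm transform \cite{Nahm,CG}. Other brane realizations of that transform appear in \cite{Diaconescu,HT}. What is new here is the derivation of this model from the AdS string, its non-supersymmetric deformation, and the resulting potential.

Section \ref{sec:gauge} evaluates the gauge theory potential at finite $k$. Section \ref{sec:gravity} derives \eqref{main} and makes the comparison. Section \ref{sec:general} treats arbitrary $\xi$, and section \ref{sec:discussion} contains a discussion. The appendices give the Bessel integrals and the proof of \eqref{series}. We write
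\[
 q=\frac k2,\qquad j=\frac{k-1}{2}.
\]

\section{Gauge theory side}\label{sec:gauge}

In this section we extract the small angle behavior of the one-loop potential without taking $k$ large. The propagators are taken from the literature.

\subsection{Interface and test particle}

We follow the conventions of \cite{NTY}, with $\lambda=g^2N$. For $x_3>0$ the classical fields are
\begin{equation}
 \phi_I=-\frac{t_I}{x_3}\oplus0_{(N-k)\times(N-k)},\qquad I=4,5,6,
 \label{pole}
\end{equation}
where $t_I$ generate the spin $j$ representation of SU(2). The particle is the Wilson line
\begin{equation}
 W=\tr P\exp\int_{x_3=z}dt\,\mathcal A,\qquad
 \mathcal A=iA_0-\sin\chi\,\phi_4-\cos\chi\,\phi_7,
\end{equation}
and $\ev{W}\sim e^{-TV}$ for a long time interval $T$. At tree level the color state with $t_4=\ell$ has energy $-\ell\sin\chi/z$. The lowest one gives
\begin{equation}
 V_0=-\frac{\eta}{z},\qquad \eta:=j\sin\chi .
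\end{equation}

\subsection{One-loop potential at finite $k$}

We use two known results \cite{BM1,BM2,dLIKW}. First, the one-loop expectation value of $\mathcal A$ vanishes. Second, for $i,i'\le k$ the fluctuations obey, at large $N$,
\begin{gather}
 \sum_{a>k}\ev{\mathcal A_{ia}(t)\mathcal A_{ai'}(0)}=\delta_{ii'}C(t),\qquad
 C(t)=\frac{\lambda z}{2}\sin^2\chi\int\frac{d^3p}{(2\pi)^3}e^{ip_0t}\,\Wcal(|p|z),\\
 \Wcal=\frac{k-1}{2k}P_{q+1}+\frac{k+1}{2k}P_{q-1}-P_q,\qquad P_\nu(p)=I_\nu(p)K_\nu(p).
 \label{W}
\end{gather}
See eqs.~(6) and (17) of \cite{dLIKW}. For $k=1$ the same formula describes the Neumann and Dirichlet conditions that define the interface \cite{KMZ}.

In the planar self-energy diagram the particle passes through a color state $a>k$, which lies $\eta/z$ above the initial state. Therefore
\begin{equation}
 V_1=-\int_0^\infty dt\,e^{-\eta t/z}C(t)
 =-\frac{\lambda\sin^2\chi}{4\pi^2z}\int_0^\infty dp\,p\,\Wcal(p)\arctan\frac p\eta .
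\end{equation}
We write $\arctan(p/\eta)=\pi/2-\arctan(\eta/p)$ and use (appendix \ref{app:bessel})
\begin{equation}
 \int_0^\infty dp\,p\,\Wcal=\frac1{2k},\qquad
 \int_0^\infty dp\,\Wcal=\frac{2}{k^2-1}\quad(k\ge2).
 \label{moments}
\end{equation}
This gives\footnote{The small angle expansion printed as eq.~(32) of \cite{dLIKW} is different. Its $\chi^2$ coefficient tends to a constant at large $k$, whereas the large $k$ formula in the same paper falls as $1/k$. We have therefore evaluated the integral afresh. Eq.~\eqref{V1} agrees with their large $k$ formula.}
\begin{equation}
 V_1=-\frac{\lambda\chi^2}{16\pi kz}+\frac{\lambda\chi^3}{4\pi^2(k+1)z}+o(\chi^3),
 \label{V1}
\end{equation}
where the second term is absent for $k=1$. That term is subleading when $\chi\to0$ at fixed $\xi$. The quantity to be compared with the string is thus
\begin{equation}
 V_0+V_1\simeq-\frac\chi z\left(\frac{k-1}{2}+\frac{\xi}{2k}\right).
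 \label{gauge}
\end{equation}

\section{Dual gravity side}\label{sec:gravity}

We now turn to the string. We identify its light modes, find their action, and quantize them. This is a collective coordinate expansion in $\lambda^{-1/2}$, and we work at its leading order.

\subsection{Background and probe D5-brane}

It is convenient to combine the radial coordinate of AdS$_5$ and the $S^5$ into a vector $Y=(Y_4,\dots,Y_9)$:
\begin{equation}
 ds^2=|Y|^2dx^\mu dx_\mu+\frac{dY\cdot dY}{|Y|^2}.
\end{equation}
The AdS boundary is at $|Y|=\infty$, and the string tension is $T_F=\sqrt\lambda/2\pi$. The D5-brane is \cite{KR,NTY}
\begin{equation}
 Y_7=Y_8=Y_9=0,\qquad x_3=\frac{\kappa}{|Y|},\qquad \kappa=\frac{\pi k}{\sqrt\lambda},
\end{equation}
with flux $2\pi k$ through the sphere in $(Y_4,Y_5,Y_6)$. One end of the string lies on this brane. The other end goes to infinity at $x_3=z$ in the direction $n=\sin\chi\,e_4+\cos\chi\,e_7$.

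\subsection{Supersymmetric string and its fluctuations}

At $\chi=0$ there is a sphere of straight static strings,
\begin{equation}
 x_3=z,\qquad Y=(v_4,v_5,v_6,s,0,0),\qquad s\ge0,\qquad |v|=\kappa/z .
\end{equation}
They have zero subtracted energy and preserve the four supercharges common to the D3-branes, the D5-brane and a string along $Y_7$. An analogous family exists for a quark and an antiquark with opposite scalar charges (see \cite{KMT}).

In the static gauge $(x^0,Y_7)=(t,s)$ the quadratic Nambu-Goto Lagrangian is
\begin{equation}
 L=\frac{T_F}{2}\int_0^\infty ds\left[\dot x^2-|Y|^4x'^2+\frac{\dot Y_\perp^2}{|Y|^4}-Y_\perp'^2\right],
 \qquad |Y|^2=v^2+s^2,
 \label{quad}
\end{equation}
where $x=(x_1,x_2,x_3)$ and $Y_\perp=(Y_4,Y_5,Y_6,Y_8,Y_9)$. In the limit \eqref{limit} both $\kappa$ and $z|v|$ are $O(\lambda^{-1/2})$. The boundary conditions at $s=0$ then become Neumann for $x_{1,2}$, $Y_{4,5,6}$ and Dirichlet for $x_3$, $Y_{8,9}$.

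Set $s=|v|\tan\sigma$, $\delta Y_\perp=\varphi/\cos\sigma$ and $\delta x=\tilde\varphi\cos\sigma$. Modes of frequency $\omega$ obey
\begin{equation}
 -\del_\sigma^2\varphi=\Bigl(1+\frac{\omega^2}{v^2}\Bigr)\varphi,\qquad
 \Bigl(-\del_\sigma^2+\frac{2}{\cos^2\sigma}\Bigr)\tilde\varphi=\Bigl(1+\frac{\omega^2}{v^2}\Bigr)\tilde\varphi,
\end{equation}
and vanish at $\sigma=\pi/2$. The frequencies are $\omega=|v|\sqrt{\nu^2-1}$ with
\begin{equation}
 Y_{4,5,6}:\ \nu=1,3,5,\dots,\qquad x_3:\ \nu=3,5,\dots,\qquad
 x_{1,2},\,Y_{8,9}:\ \nu=2,4,\dots
\end{equation}
The only bosonic zero modes are the three constant shifts of $v$. All other modes have $\omega\ge\sqrt3|v|$.

The fermionic spectrum follows from supersymmetry. After gauge fixing, the fermion $\theta$ has 16 real components, and $\delta X^M\propto\bar\epsilon\Gamma^M\theta$ at linear order. For a given transverse direction $M$, the four preserved $\epsilon$ select four components. The groups $x_{1,2}$, $x_3$, $Y_{4,5,6}$ and $Y_{8,9}$ select mutually orthogonal sets, because their gamma matrices commute or anticommute with the D3 and D5 projectors in four different ways. Hence all 16 components are selected.

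Supersymmetry maps a fermionic mode to bosonic modes of the same frequency. A fermionic mode below the gap therefore has components only in the third group, and it is a partner of $v$. The light fields are $v$ and four real fermions.

\subsection{Action of the zero modes}

We put $Y=v(t)+sn$ and let $x_3(s)$ adjust to the boundary conditions. There are four contributions to the Lagrangian.

\begin{enumerate}
\item With a cutoff at $|Y|=\Lambda$ the string has length $\Lambda-n\cdot v$ in the $Y$ space. Its subtracted energy is $-T_Fv_4\sin\chi$.
\item By \eqref{quad} the kinetic energy is $\frac12T_FI\dot v^2$, where
\[
 I=\int_0^\infty\frac{ds}{(v^2+s^2)^2}=\frac{\pi}{4|v|^3}.
\]
\item The coordinate $x_3$ runs from $\kappa/|v|$ to $z$, with $|Y|^4x_3'$ constant. This costs an energy $T_F(z-\kappa/|v|)^2/2I$.
\item The endpoint has unit charge under the gauge field $A$ of the D5-brane.
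\end{enumerate}
In terms of $m=T_Fv$ and $r=|m|$ we obtain
\begin{gather}
 L=\frac\mu2\dot m^2+A\cdot\dot m-\frac{U^2}{2\mu}+\chi m_4,
 \label{Lzero}\\
 \mu=\frac{\lambda}{16\pi r^3},\qquad U=z-\frac{q}{r},\qquad
 B=\nabla\times A=\frac{q\,m}{r^3}=\nabla U .
\end{gather}
The sign of $B$ is a choice of orientation of $\mathbb R^3$.

Let us check the approximation, in units $z=1$. When $r$, $U$ and the momentum $\Pi=-i\del-A$ are of order one, every term of the Hamiltonian is $O(1/\lambda)$. The oscillator gap is $O(\lambda^{-1/2})$, which is much larger. The neglected terms of the Nambu-Goto action carry extra powers of $|Y|^2x_3'$, $\dot v/v^2$, $\kappa$ or $\chi$, all of which are $O(\lambda^{-1/2})$ or smaller.

This expansion fails for $r\lesssim\lambda^{-1/2}$ and for $r\gtrsim\lambda^{1/2}$. A state of negative energy is exponentially small in both regions, since it falls as $e^{-{\rm const}/\sqrt r}$ and $e^{-r}$ respectively.

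\subsection{Quantization}

Operator ordering and worldsheet loops can affect the $\chi=0$ Hamiltonian at the order $1/\lambda$ that we keep. We now show that the supersymmetry algebra determines these effects.

Quantizing the four fermions gives a wave function $(\varphi_0,\Phi,\varphi_2)$, where $\varphi_{0,2}$ are singlets and $\Phi$ is a doublet of the SO(3) that rotates $m$. We use the measure $d^3m$ for all three. At leading order the supercharges are first order differential operators, and their derivative term $\mu^{-1/2}\sigma\cdot\Pi$ is fixed by the classical action. Here $\sigma_{4,5,6}$ are Pauli matrices with $\sigma_4$ diagonal. Rotational symmetry then allows only
\begin{equation}
 Q_\alpha\varphi_0=\Dcal\,\mu^{-1/2}\varphi_0\,e_\alpha,\qquad
 \Dcal=\sigma\cdot\Pi+\rho_1(r)+\rho_2(r)\sigma_r,\qquad \sigma_r=\frac{\sigma\cdot m}{r},
\end{equation}
where $e_\alpha$ are basis doublets and $\rho_{1,2}$ are arbitrary complex functions.

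Acting on $\varphi_0$, the relation $\{Q_\alpha,\bar Q^\beta\}=2\delta_\alpha^\beta H_0$ requires $\Dcal^\dagger\Dcal$ to be proportional to the unit matrix. Its first order terms that are not of this form are
\[
 2\,{\rm Re}\rho_1\;\sigma\cdot\Pi+2\,{\rm Im}\rho_2\;\sigma\cdot(m\times\Pi)/r .
\]
So $\rho_1=i\tilde U$ is imaginary and $\rho_2$ is real. A real $\rho_2$ is removed by a gauge transformation, after which
\begin{equation}
 \Dcal^\dagger\Dcal=\Pi^2+\tilde U^2+\sigma\cdot(\nabla\tilde U-B).
\end{equation}
Thus $\tilde U={\rm const}-q/r$. The constant is a length, the only length available is $z$, and its coefficient is fixed by \eqref{Lzero}. Hence $\tilde U=U$.

The flux itself is not shifted by a Berry phase of the oscillators. At leading order they do not depend on $k$ or $z$. The simultaneous reflection of $x_1,x_3,Y_4,Y_8$ preserves the string and the orientation of the D5-brane, sends $(k,z)\to(-k,-z)$, and reverses the orientation of the sphere in $m$. An induced flux would therefore equal its own negative.

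Finally, $\bar Q^\alpha\varphi_2=\Dcal'\mu^{-1/2}\varphi_2\,\epsilon^{\alpha\beta}e_\beta$ with $\Dcal'$ of the same general form. The relation $\{Q_\alpha,Q_\beta\}=0$ requires $\Dcal'^\dagger\Dcal$ to be proportional to the unit matrix, and its first order terms give $\Dcal'=\Dcal$. Evaluating $\{Q,\bar Q\}$ on the doublet, we find
\begin{equation}
 H_0=\frac12D_+\frac1\mu D_-,\qquad D_\pm=\sigma\cdot\Pi\pm iU .
\end{equation}
The singlets have spin $\pm\frac12$ in the $(x_1,x_2)$ plane and are not created by the Wilson line, so only the doublet is needed.

The term $\chi m_4=\chi T_Fv_4$ is already $O(1/\lambda)$. Its loop corrections and fermion bilinears have one power of $T_F$ less and can be dropped. After rescaling $m\to m/z$, the full Hamiltonian is
\begin{equation}
 H=\frac{8\pi}{\lambda z}\,(h-\xi m_4),\qquad h:=D_+r^3D_-\big|_{z=1}.
 \label{H}
\end{equation}
Its ground state energy is \eqref{main}. From now on we set $z=1$ in $D_\pm$.

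\subsection{Small $\xi$ limit}

Introduce $Z=(a,b)^T\in\mathbb C^2$ by $m_I=Z^\dagger\sigma_IZ$, so that $r=Z^\dagger Z$. Wave functions in the monopole field are functions of charge $k$ under $Z\to e^{i\alpha}Z$, and
\begin{equation}
 \nabla_I=i\Pi_I=\frac1{2r}\bigl[(\sigma_IZ)\cdot\del_Z+{\rm c.c.}\bigr].
\end{equation}
The zero modes of $h$ are the $k$ solutions of $D_-\Psi=0$ (appendix \ref{app:operator}),
\begin{equation}
 \Psi_\ell\propto a^{j+\ell}b^{j-\ell}\,\frac{e^{-r}}{r}\,Z,\qquad \ell=-j,\dots,j,
 \label{zero}
\end{equation}
which we normalize to one. Their radial probability density is proportional to $r^ke^{-2r}$. With $c=m_4/r$ they satisfy
\begin{equation}
 \sigma_r\Psi_\ell=\Psi_\ell,\qquad
 \nabla_4\Psi_\ell=\Bigl[\frac{\ell+\sigma_4/2}{r}-c\Bigl(1+\frac1r\Bigr)\Bigr]\Psi_\ell .
 \label{grad}
\end{equation}

Since $D_+\sigma_4+\sigma_4D_-=2\Pi_4$, any function $F(m)$ obeys
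\begin{equation}
 D_+(-iF\sigma_4\Psi_\ell)=-\bigl[(\sigma\cdot\nabla F)\sigma_4+2F\nabla_4\bigr]\Psi_\ell .
 \label{Fid}
\end{equation}
Take $F=r/2$, and use \eqref{grad} and $\sigma_r\sigma_4\Psi_\ell=(2c-\sigma_4)\Psi_\ell$. The result is
\begin{equation}
 m_4\Psi_\ell=\ell\,\Psi_\ell+D_+X_\ell,\qquad X_\ell=-\frac i2\,r\sigma_4\Psi_\ell .
 \label{key}
\end{equation}
This identity gives both orders of perturbation theory.

The term $D_+X_\ell$ is orthogonal to the zero modes, so the first order energies of $h-\xi m_4$ are $-\xi\ell$. The endpoint of the quantized string thus reproduces the spectrum of the classical field \eqref{pole}. In particular the largest eigenvalue is $(k-1)/2$.

At second order we need the inverse of $h=D_+r^3D_-$ between two vectors $D_+X_\ell$. The factors $D_\pm$ cancel (appendix \ref{app:operator}), leaving
\begin{equation}
 \ev{D_+X_\ell|h^{-1}|D_+X_\ell}=\|r^{-3/2}X_\ell\|^2
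 =\frac14\,\frac{\int_0^\infty dr\,r^{k-1}e^{-2r}}{\int_0^\infty dr\,r^{k}e^{-2r}}=\frac1{2k}.
 \label{second}
\end{equation}
The lowest state has $\ell=j$, and therefore
\begin{equation}
 V=-\frac\chi z\left(\frac{k-1}{2}+\frac{\xi}{2k}+o(\xi)\right)
 =-\frac{(k-1)\chi}{2z}-\frac{\lambda\chi^2}{16\pi kz}+\cdots .
\end{equation}
This equals the gauge theory result \eqref{gauge} for every $k\ge1$. For $k=1$ the first term vanishes, and the string gives the force due to the image charge.

The zero modes lie at the edge of a continuous spectrum, so perturbation theory needs a justification. Appendix \ref{app:series} supplies it and derives the remaining terms of \eqref{series}.

\section{Generalization to arbitrary $\xi$}\label{sec:general}

Eq.~\eqref{main} does not require $\xi$ to be small. In this section we bound $f_k$ for all $\xi>0$ and connect it with the classical string.

\subsection{Bounds and the classical string}

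For $w\ge0$ define $G(w)$ by
\begin{equation}
 \min_{y\ge0}\bigl[y(y-1)^2-wy\bigr]=-wG(w),\qquad
 G(w)=\frac{2(S+2)^2}{9(S+1)},\qquad S=\sqrt{1+3w}.
\end{equation}
The minimum is at $y=(S+2)/3$. Minimizing the classical potential in \eqref{Lzero}, with $r=qy/z$, gives
\begin{equation}
 f_{\rm cl}=qG(w)=q\Bigl(1+\frac w4-\frac{w^2}{8}+\frac{9w^3}{64}+\cdots\Bigr),\qquad
 w=\frac{\xi}{q^2}=\frac{\pi\chi}{2\kappa^2}.
 \label{classical}
\end{equation}
This is the classical string of \cite{NTY} for $\chi\sim\kappa^2\ll1$. The term $w/4$ is the small angle limit of the $\kappa^{-2}$ correction found there.

In the quantum problem, use as a trial function $\Psi_j$ with $e^{-r}$ replaced by $e^{-r/y}$. It has $\ev{h}=\frac18(k+1)(k+2)(k+3)\,y(y-1)^2$ and $\ev{m_4}=jy$. In the other direction, \eqref{lower} gives $h-\xi m_4\ge r^3-(k+3)r^2+(q^2-\xi)r$. Minimizing over $y$ and over $r$ respectively, we obtain for all $k\ge1$ and $\xi>0$
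\begin{equation}
 j\,G\!\left(\frac{4(k-1)\xi}{(k+1)(k+2)(k+3)}\right)\le f_k(\xi)\le
 \frac{k+3}{2}\,\frac{\xi'}{\xi}\,G\!\left(\frac{4\xi'}{(k+3)^2}\right),
\end{equation}
where $\xi'=\xi+(6k+9)/4$. As $k\to\infty$ at fixed $w>0$, both sides equal $qG(w)(1+O(1/k))$. So $f_k$ tends to the classical answer for every $w$.

\subsection{First quantum correction}

The next order in $1/k$ follows from the harmonic approximation to \eqref{form} around $r=qy$, $c=1$, with $y=(S+2)/3$. The ground state is in the component $\sigma_r=1$. Mixing with the other component changes the eigenvalue of $h-\xi m_4$ only at order $k$. At order $k^2$ there are three contributions.

\begin{enumerate}
\item The terms $-3\sigma_rr^2+2q\sigma_rr$ give $q^2(2y-3y^2)$.
\item The radial oscillator $-r^3\del_r^2+qS\,\delta r^2$ gives $q^2y^{3/2}S^{1/2}$.
\item The angular operator $K^2+\xi(1-c)$ is a Landau problem in a harmonic potential, with lowest eigenvalue $\sqrt{q^2+2\xi}-q$. Multiplied by $r$, it gives $q^2y(\sqrt{1+2w}-1)$.
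\end{enumerate}
Adding them,
\begin{equation}
 f_k=qG(w)-\frac{y\bigl(1+\sqrt{1+2w}\bigr)+y^{3/2}S^{1/2}-3y^2}{w}+O(1/k).
 \label{semi}
\end{equation}
The second term has the expansion $-\frac12+\frac{w^2}{16}-\frac{21w^3}{128}+\cdots$. Together with \eqref{classical} it reproduces the first two orders in $1/k$ of all four coefficients in \eqref{series}, which is an independent check of that series.

The same approximation applies to $\xi\to\infty$ at fixed $k$ and gives
\begin{equation}
 f_k=\frac{2\sqrt\xi}{3\sqrt3}+\frac{k+3}{3}-\frac{1+\sqrt2}{\sqrt3}+o(1).
\end{equation}
Thus a single function connects the perturbative series in $\lambda$ to the strong coupling law $V\propto-\sqrt\lambda\,\chi^{3/2}/z$.

\section{Discussion}\label{sec:discussion}

We have computed the interface-particle potential from the quantized string in the limit \eqref{limit}. It agrees with the gauge theory at tree level and at one loop for each value of the flux. The small angle takes over the role that large $k$ played in \cite{NTY,dLIKW}, and the shift from $k$ to $k-1$ arises as a quantum effect of the string endpoint.

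The reduction to \eqref{H} is a power counting argument in worldsheet perturbation theory, and it is restricted to small $\chi$. Given \eqref{H}, the series \eqref{series} and the bounds of section \ref{sec:general} are proved. As in the earlier tests, the two sides take their limits in different orders. The agreement suggests that the $\chi$ term of $V$ is exact at tree level and that the $\chi^2$ term is exact at one loop. We have not proved this.

The third term of \eqref{series} says that, for $k\ge2$, the $\chi^3$ term of $V$ behaves at large $\lambda$ as
\begin{equation}
 \frac{\lambda^2\chi^3}{64\pi^2k^2(k+1)z}.
\end{equation}
This has the form of a two-loop contribution, and it has the same factor $1/(k+1)$ as the one-loop $\chi^3$ term in \eqref{V1}. We have not done the two-loop gauge theory calculation. It would show whether this coefficient is also protected.

\appendix

\section{Bessel integrals}\label{app:bessel}

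For $k=1$ we have $\Wcal=e^{-2p}/p$, and the first integral in \eqref{moments} is immediate. For $k\ge2$ write \eqref{W} as $\Wcal=\sum c_\nu P_\nu$. One has $\sum c_\nu=\sum c_\nu\nu^2=0$, so $\Wcal=O(p^{-5})$ at large $p$. We use
\begin{equation}
 \int_0^\infty dp\,p^{\alpha-1}P_\nu(p)=
 \frac{\Gamma(\frac\alpha2)\,\Gamma(\frac{1-\alpha}{2})\,\Gamma(\nu+\frac\alpha2)}{4\sqrt\pi\,\Gamma(1+\nu-\frac\alpha2)},
 \qquad 0<\alpha<1 .
\end{equation}
The corresponding formula for $\Wcal$ extends analytically to $0<\alpha<5$. At $\alpha=2$ it gives $-\frac12\sum c_\nu\nu=1/2k$. At $\alpha=1$ the poles cancel and leave, with $\psi$ the digamma function,
\[
 -\frac12\sum c_\nu\psi(\nu+\tfrac12)=-\frac12\left[\frac{k-1}{k(k+1)}-\frac{k+1}{k(k-1)}\right]=\frac{2}{k^2-1}.
\]

\section{Properties of the operator $h$}\label{app:operator}

We define $h$ by closing the form $\|r^{3/2}D_-\Phi\|^2$ on smooth functions of compact support in $\mathbb R^3\setminus\{0\}$.

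\paragraph{Radial form.}
The operator $K=1+\sigma\cdot(m\times\Pi)$ anticommutes with $\sigma_r$ and satisfies $K^2=(J+\frac12)^2-q^2$, where $J=j,j+1,\dots$ is the total angular momentum \cite{KYG}. Put $M=K+q\sigma_r$. Then $\{M,\sigma_r\}=k$. On $J=j$ we have $\sigma_r=1$ and $M=q$, while on $J>j$ we have $M=\pm(J+\frac12)$. For $\Phi=u/r$,
\begin{equation}
 D_-\Phi=-\frac ir\,\sigma_r\Bigl(\del_r+\sigma_r-\frac Mr\Bigr)u .
 \label{radial}
\end{equation}
An integration by parts gives, with the angular integral understood,
\begin{equation}
 \ev{\Phi|h|\Phi}=\int dr\Bigl\{r^3|u'|^2+u^\dagger\bigl[r^3-(k+3\sigma_r)r^2+(M^2+2M)r\bigr]u\Bigr\}.
 \label{form}
\end{equation}
Hardy's inequality $\int r^3|u'|^2\ge\int r|u|^2$ and $(M+1)^2\ge q^2$ imply
\begin{equation}
 h\ge r^3-(k+3)r^2+q^2r .
 \label{lower}
\end{equation}

\paragraph{Zero modes.}
Suppose $D_-\Phi=0$ and $\|r^{1/2}\Phi\|<\infty$. For $J=j$, eq.~\eqref{radial} gives $u\propto r^qe^{-r}$, which is \eqref{zero}. For $J>j$ it implies
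\[
 \Bigl[-\del_r^2+1-\frac kr+\frac{l(l+1)}{r^2}\Bigr]u=0,\qquad l(l+1)=M(M-1),\quad l\ge q .
\]
The finiteness of the norm excludes the solutions of \eqref{radial} that behave as $r^{-|M|}$ at the origin or grow at infinity. This Coulomb operator is bounded below by $1-q^2/(l+1)^2>0$, so $u=0$.

\paragraph{Inverse.}
If $D_+X'=0$ and $\|r^{-3/2}X'\|<\infty$, then $D_-D_+X'=(\Pi^2+U^2)X'=0$. This is the same Coulomb equation with $l\ge q$, so $X'=0$. Hence $r^{3/2}D_-$ has dense range. For any $X$ with $r^{-3/2}X\in L^2$ it follows that
\begin{equation}
 \ev{D_+X|h^{-1}|D_+X}:=\sup_\Phi\bigl[2\,{\rm Re}\ev{X|D_-\Phi}-\|r^{3/2}D_-\Phi\|^2\bigr]=\|r^{-3/2}X\|^2 .
 \label{inverse}
\end{equation}

\paragraph{Relative bound.}
There is a constant $\gamma>0$ such that
\begin{equation}
 \ev{\Phi|h|\Phi}\ge\gamma\ev{\Phi|r|\Phi}\qquad\text{for }\Phi\perp\ker h .
 \label{gap}
\end{equation}
Otherwise there would be a sequence $\Phi_n\perp\ker h$ with $\ev r=1$ and $\ev h\to0$. By ellipticity a subsequence converges locally in $L^2$, and weakly with weight $r$, to a solution $\Phi$ of $D_-\Phi=0$. The right side of \eqref{lower} exceeds $q^2r/2$ outside a compact interval of $(0,\infty)$, so $\Phi\ne0$. Thus $\Phi$ is a nonzero combination of the $\Psi_\ell$. But $r^{-1/2}\Psi_\ell\in L^2$, so weak convergence gives $\Phi\perp\Psi_\ell$ for all $\ell$, a contradiction.

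\section{Detailed calculation of the small $\xi$ expansion}\label{app:series}

Rotations about the $m_4$ axis commute with $h-\xi m_4$. Each of their charge sectors contains at most one zero mode. By \eqref{gap}, on the complement of the zero modes we have
\begin{equation}
 (1-\xi/\gamma)h\le h-\xi m_4\le(1+\xi/\gamma)h .
 \label{sandwich}
\end{equation}
So for $\xi<\gamma$ each sector has at most one negative eigenvalue $\varepsilon$, and sectors without a zero mode have none. Eliminating the complement and using \eqref{key} gives the exact equation
\begin{equation}
 \varepsilon=-\ell\xi-\xi^2\ev{D_+X_\ell|(h-\Vcal)^{-1}|D_+X_\ell},\qquad \Vcal=\xi m_4+\varepsilon,
 \label{schur}
\end{equation}
where $\Vcal$ is projected onto the complement.

By \eqref{sandwich} and monotone convergence, the matrix element tends to \eqref{second} as $\xi\to0$ and $\varepsilon\to0^-$. For $\ell=j$ the right side of \eqref{schur} is negative and decreasing in $\varepsilon<0$, so a solution exists, and it is the lowest one for small $\xi$. This proves $f_k=j+\xi/2k+o(\xi)$ for all $k\ge1$.

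Now let $k\ge2$, and write $\Psi=\Psi_j$, $X=X_j$. The vector $\psi_1=-\nabla_4\Psi/k$ is normalizable and orthogonal to $\Psi$. From $[D_-,\nabla_4]=iq\sigma_4\sigma_r/r^2$ we get $r^3D_-\psi_1=X$, that is, $h\psi_1=D_+X$. The resolvent identity turns \eqref{schur} into
\begin{equation}
 f_k=j+\xi\Bigl[\frac1{2k}+\ev{\psi_1|\Vcal|\psi_1}+\ev{\Vcal\psi_1|(h-\Vcal)^{-1}|\Vcal\psi_1}\Bigr].
 \label{resolvent}
\end{equation}
Using $\varepsilon=-j\xi-\xi^2/2k+o(\xi^2)$ and $\ev{\Psi|m_4|\psi_1}=1/2k$, we have
\begin{equation}
 \Vcal\psi_1=\xi R-\Bigl(\frac{\xi^2}{2k}+o(\xi^2)\Bigr)\psi_1,\qquad R=(m_4-j)\psi_1-\frac{\Psi}{2k}.
\end{equation}
Eq.~\eqref{Fid} with $F=(m_4-j)/2k$ shows that $R=D_+(-iF\sigma_4\Psi)$. Hence \eqref{inverse} gives
\begin{equation}
 \ev{R|h^{-1}|R}=\frac{1}{4k^2}\ev{\Psi|(m_4-j)^2r^{-3}|\Psi},
\end{equation}
which is finite for $k\ge3$.

Since $\|(h-\Vcal)^{-1}\|\le1/|\varepsilon|=O(1/\xi)$, the last matrix element in \eqref{resolvent} is then $\xi^2\ev{R|h^{-1}|R}+o(\xi^2)$. For $k=2$ it is $o(\xi)$, because $|\varepsilon|(h+|\varepsilon|)^{-1}\to0$ strongly on the complement. Therefore
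\begin{equation}
 f_k=j+\frac{\xi}{2k}+\xi^2\ev{\psi_1|m_4-j|\psi_1}
 +\xi^3\Bigl[\ev{R|h^{-1}|R}-\frac{\|\psi_1\|^2}{2k}\Bigr]+o(\xi^3)
 \label{fexp}
\end{equation}
for $k\ge3$, and the first three terms hold with remainder $o(\xi^2)$ for $k=2$.

It remains to evaluate the integrals. In the state $\Psi$ the variables $r$ and $c$ are independent, with density proportional to $r^ke^{-2r}(1+c)^{k-1}$. The moments are $\ev{r^n}=(k+n)!/(2^nk!)$ and
\[
 \ev c=\frac{k-1}{k+1},\qquad \ev{c^2}=\frac{k^2-k+2}{(k+1)(k+2)},\qquad
 \ev{c^3}=\frac{(k-1)(k^2+k+6)}{(k+1)(k+2)(k+3)}.
\]
From \eqref{grad} and $\Psi^\dagger\sigma_4\Psi=c|\Psi|^2$,
\[
 |\nabla_4\Psi|^2=\Bigl[c^2+\frac{c^2-2jc}{r}+\frac{j^2-jc+\frac14}{r^2}\Bigr]|\Psi|^2 .
\]
The averages are
\begin{gather*}
 \|\psi_1\|^2=\frac{1}{k^2(k-1)},\qquad
 \ev{\psi_1|m_4|\psi_1}=\frac{k-1}{2k^2(k+1)},\\
 \ev{R|h^{-1}|R}=\frac1{2k^3}\Bigl[\frac{8}{(k+1)(k+2)}+\frac1{k-2}\Bigr].
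\end{gather*}
Substituting them into \eqref{fexp} gives \eqref{series}.

\end{document}
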